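\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\Omega}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Quark-loop corrections to all orders in the electroproduction
of hadrons with high $p_T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain, at every order in $\alpha_s$ and in every partonic channel, the
terms with the highest power of the number of flavours $n_f$ in the $\MSb$
cross section for the electroproduction of a hadron with finite transverse
momentum. The results are exact in the kinematics. They include, in analytic
form, the $n_f^3$ term of the N$^3$LO correction in the quark channel and the
$n_f$ term of the NNLO correction in the $gg$ channel, which dominates forward
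production. In that channel the running-coupling logarithms that multiply the
NLO result cancel to all orders. They are replaced by a helicity-flip term,
which is small in the forward region.
\end{abstract}

\section{Introduction}

Hadrons produced with large transverse momentum in deep inelastic scattering
probe the gluon density and gluon fragmentation already at lowest order, and
they have long been a demanding test of the perturbative expansion. The
${\cal O}(\alpha_s^2)$, or next-to-leading order (NLO), cross section was
computed in Refs.~\cite{aure,KKM,DFS,Wang}. The analytic calculation of Daleo,
de Florian and Sassot \cite{DFS} traced the large K-factor required by the H1
forward $\pi^0$ data \cite{H1} to the $gg$ channel. This channel, in which both
the incoming and the fragmenting parton are gluons, opens at NLO. The
${\cal O}(\alpha_s^3)$ (NNLO) correction was recently obtained numerically
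\cite{NNLO}, using a slicing cutoff and estimates, of small impact, for two
constants of the two-loop gluon jet functions. The cross section integrated over
$p_T$ is also known at ${\cal O}(\alpha_s^3)$ \cite{N3LO,AH}. At finite $p_T$ and
generic kinematics we know of no analytic calculation beyond NLO, and of no
calculation beyond NNLO.

Here we determine the part with the highest power of $n_f$ of every coefficient
function, at all orders. The results are Eqs.~(\ref{eq:born}), (\ref{eq:qq}),
(\ref{eq:qqp}), (\ref{eq:qqb}), (\ref{eq:gg}) and (\ref{eq:box}). They hold for
the full unpolarized tensor, including its azimuthal dependence. The $qq$ channel
is given in closed form, and so is the new NNLO term of the azimuth-integrated
$gg$ channel. The channels that change the quark flavour are reduced to finite
angular integrals of tree-level matrix elements. This is one gauge-invariant
part of each order, and not the complete N$^3$LO correction.

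The summation of quark bubbles follows Refs.~\cite{PMP,BBB,DMW}. It has been
used for power corrections to $p_T$-integrated fragmentation \cite{BBM,DSW},
where it was noticed that gluon coefficient functions receive no bubble
corrections \cite{BBM}. It has also served as a check of the integrated
non-singlet coefficient \cite{AH}, and to set the scale of the coupling in
high-energy gluon production \cite{KW}. The one-loop three-gluon vertex that we
need is taken from Refs.~\cite{BC,BDKS}, and the corresponding one-loop
amplitudes are contained in Ref.~\cite{BDK}. What we add is the all-order cross
section at finite $p_T$, with its collinear singularities factorized and the
angular integrals of the $gg$ channel carried out.

\section{${\cal O}(\alpha_s^n)$ QCD corrections at leading $n_f$}

The process is $l(l)+P(P)\to l'(l')+h(P_h)+X$, with unpolarized beams, photon
exchange and massless quarks. With $q=l-l'$, $Q^2=-q^2$ and $S_H=2l\cdot P$,
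collinear factorization gives
\begin{equation}
\frac{E'E_h\,d\sigma}{d^3l'\,d^3P_h}=\frac{\alpha_{em}^2L_{\mu\nu}}{\pi S_HQ^4}
\sum_{i,j}\int\frac{d\xi}{\xi}\frac{d\zeta}{\zeta^2}\,
f_i(\xi)\,D_{h/j}(\zeta)\,C^{\mu\nu}_{ij}(p,q,k),
\end{equation}
where $p=\xi P$, $k=P_h/\zeta$ and
$L_{\mu\nu}=2(l_\mu l'_\nu+l'_\mu l_\nu-g_{\mu\nu}\,l\cdot l')$. Only the
symmetric part of $C^{\mu\nu}$ enters, and we usually omit its indices. The
recoil momentum is $K=p+q-k$, and we define
\begin{equation}
\begin{gathered}
s=(p+q)^2,\quad t=(p-k)^2,\quad u=(q-k)^2,\quad M^2=K^2=s+t+u+Q^2,\\
S=s-M^2,\quad U=u-M^2,\quad \eta=S+U,\quad \Delta=SU-M^2t=su+M^2Q^2 .
\end{gathered}
\end{equation}
The transverse momentum $k_T^2=t\Delta/(s+Q^2)^2$ is kept away from zero, so
$t$, $u$ and $\Delta$ are strictly negative. We also write
\begin{equation}
a=\frac{\alpha_s(\mu)}{4\pi},\qquad b=\frac43T_Fn_f,\qquad
\Sigma_1=\sum_fe_f,\qquad \Sigma_2=\sum_fe_f^2 .
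\end{equation}
All renormalization and factorization scales equal $\mu$, and we set $\mu=1$ in
this section. Equations are understood as power series in $a$.

Let $H$ denote a squared amplitude with the couplings removed, averaged over
initial spins and colours. A single recoiling parton contributes
$aH\delta(M^2)$ to $C$. A recoiling pair with momenta $r_1+r_2=K$ contributes
$a^2\av{H}$, the average being over directions in the rest frame of $K$. On this
sphere we use the variables $y=p\cdot r_1/p\cdot K$ and $z=k\cdot r_2/k\cdot K$:
\begin{equation}\label{eq:sphere}
\av{\;\cdot\;}=\int_0^1dy\int_0^{2\pi}\frac{d\phi}{2\pi},\qquad
z=\chi+y(1-2\chi)+2\sqrt{y(1-y)\chi(1-\chi)}\cos\phi,\qquad
\chi=\frac{\Delta}{SU}.
\end{equation}
In $4-2\eps$ dimensions the measure acquires the factor
$e^{\eps\gamma_E}[M^2y(1-y)]^{-\eps}/\Gamma(1-\eps)$, and the azimuthal average
is taken in $2-2\eps$ dimensions. Two quark propagators depend on the angles,
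\begin{equation}
W=(q-r_2)^2=Uy+S(1-z)+t,\qquad W'=(q-r_1)^2=2\overline W-W,\qquad
\overline W=\frac\eta2+t .
\end{equation}
Both range between $W_\pm=\overline W\pm\sqrt\lambda/2$, with
$\lambda=\eta^2-4M^2t$. They never vanish, because $\overline W<0$ and
$W_+W_-=-Q^2t>0$.

\paragraph{Leading graphs.}
We count $ab$, $\Sigma_1/n_f$ and $\Sigma_2/n_f$ as quantities of order one, and
absorb the coupling in the gluon field. Quark bubbles are summed into the gluon
propagator, which is then of order $1/n_f$, like the ghost propagator. The
classical gluon and ghost vertices, and closed quark loops with three or more
legs, are vertices of order $n_f$. Take a cut graph with the lines $i$ and $j$
left open, and with $N_V$ such vertices, $N_E$ propagators and $N_O$ open quark
lines. Shrinking each open quark line to a point leaves $N_L=N_E-N_V-N_O+1$
loops. The external gluons supply $a^{2-N_O}$, so the graph is of order
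$n_f^{-1-N_L}$.

If $N_L=0$, removing any gluon propagator disconnects the graph. Each side of the
cut is connected. Hence a propagator crossed by the cut carries the momentum $K$,
and any other propagator splits off external legs of one side only. There is no
$\gamma gg$ vertex, by Furry's theorem, and quark flavour is conserved. Apart from
self-energies on external gluons, only propagators with momentum $K$ or $p-k$ can
therefore occur, and only for $i=j$.

If $i$ and $j$ are different quark species, both open lines cross the cut. They
must be joined on each side of it, so $N_L\ge1$. Equality requires a single
dressed propagator on each side.

The leading contributions are thus the following, where $g^*$ is a dressed gluon:
\begin{equation}\label{eq:list}
\begin{array}{ll}
\alpha_s^{n+1}n_f^n&\left\{\begin{array}{ll}
qg,\ gq:&\mbox{Born graphs}\\
qq:&\gamma+q\to q+g^*(K)\\
   &q\to q+g^*(p-k),\quad\gamma+g^*\to q_f+\bar q_f\\
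gg:&\gamma+g\to g+q_f+\bar q_f,\ \mbox{with $g^*(p-k)$ and the quark triangle}\\
   &\gamma+g\to g+g^*(K),\ \mbox{through a quark box}
\end{array}\right.\\[3.5ex]
\alpha_s^{n+2}n_f^n&\left\{\begin{array}{ll}
qq',\ q\bar q:&\mbox{four-quark tree graphs with one $g^*$.}
\end{array}\right.
\end{array}
\end{equation}
The same counting applies to the collinear counterterms. Antiquark-initiated
channels follow by charge conjugation.

\paragraph{The dressed gluon.}
The bare $\MSb$ coupling obeys $1/a_0=1/a-b/\eps$. On a gluon line of momentum
$\ell$, the bubbles replace $a_0$ by $a_\eps(-\ell^2-i0)$, where
\begin{equation}
\frac1{a_\eps(\tau)}=\frac1{a_0}+\frac b\eps f(\eps)\,\tau^{-\eps},\qquad
f(\eps)=\frac{6e^{\eps\gamma_E}\Gamma(1+\eps)\Gamma(2-\eps)^2}{\Gamma(4-2\eps)}
=1+\frac53\eps+\dots
\end{equation}
Let $A_\eps(\tau)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,a_\eps(\tau e^{i\theta})$.
For $\eps<0$ both $a_\eps$ and $A_\eps$ equal $a_0$ at $\tau=0$. At $\tau\neq0$
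they have finite limits as $\eps\to0$:
\begin{equation}\label{eq:abar}
\bar a(\tau)=\frac a{1-abL(\tau)},\qquad
A(\tau)=\frac{\arctan[\pi b\,\bar a(\tau)]}{\pi b},\qquad
L(\tau)=\ln\tau-\frac53 .
\end{equation}
Negative arguments carry $-i0$. Differentiating the definitions gives
\begin{align}
\frac{da_\eps}{d\tau}&=bf\,\tau^{-1-\eps}a_\eps(\tau)^2,\label{eq:idS}\\
\frac{dA_\eps}{d\sigma}&=-\frac{{\rm Im}\,a_\eps(-\sigma)}{\pi\sigma}
=bf\,\frac{\sin\pi\eps}{\pi\eps}\,\sigma^{-1-\eps}|a_\eps(-\sigma)|^2 .
\label{eq:idT}
\end{align}
Moreover, $a_0=a\sum_m(ab/\eps)^m$, so for any $g(\eps)$ regular at the origin
\begin{equation}\label{eq:fin}
a_0\,g(\eps)=\mbox{poles}+a\,g(ab)+{\cal O}(\eps).
\end{equation}
Mass factorization writes the bare cross section as the convolution of $C$ with
transition functions of the form $1+{}$poles. This determines $C$ uniquely.

\paragraph{The $qg$ and $gq$ channels.}
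Self-energies of on-shell gluons are scaleless, so the bare cross sections are
$a_0H\delta(M^2)$. The ratio $a_0/a$ is of the form $1+{}$poles and is therefore
the gluon transition function. Exactly in $\eps$,
\begin{equation}\label{eq:born}
C_{qg}=aH_{qg}\,\delta(M^2),\qquad C_{gq}=aH_{gq}\,\delta(M^2).
\end{equation}
The terms $\alpha_s^{n+1}n_f^n$ with $n\ge1$ vanish in these two channels.

\paragraph{The $qq$ channel.}
For the first $qq$ process in (\ref{eq:list}), the on-shell gluon gives
$a_0\delta(M^2)$ and the cuts through the bubbles give
$-{\rm Im}\,a_\eps(-M^2)/(\pi M^2)$. Both multiply the Compton tensor
$H_{qq}(M^2)$ for a gluon of mass $M$, which is regular at $M^2=0$. By
(\ref{eq:idT}) their sum is the derivative of $\theta(M^2)A_\eps(M^2)$. As
$\eps\to0$ it tends to the distribution
\begin{equation}\label{eq:rho}
\rho(M^2)=A(M_0^2)\,\delta(M^2)+\left[\frac{b\,|\bar a(-M^2)|^2}{M^2}\right]_+ ,
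\end{equation}
where the plus prescription refers to an arbitrary interval $[0,M_0^2]$.

In the second process the virtuality of the gluon is fixed at $t$. The process
is finite, and it only rescales the term $a^2C^{(2)}_{qq,\Sigma_2}$ of the NLO
coefficient \cite{DFS} that is proportional to $\Sigma_2$. Hence
\begin{equation}\label{eq:qq}
C_{qq}=H_{qq}(M^2)\,\rho(M^2)+\bar a(-t)^2\,C^{(2)}_{qq,\Sigma_2}.
\end{equation}
The Compton amplitude is proportional to
$\bar u(k)[\gamma^\alpha(p+q)\gamma^\mu/s+\gamma^\mu(k-q)\gamma^\alpha/u]u(p)$,
with slashes understood here and below. Its square has four independent
projections, which determine all four structure functions. In units of
$e_q^2C_F$ they are
\begin{equation}
\begin{gathered}
g_{\mu\nu}H_{qq}^{\mu\nu}=4\left[\frac su+\frac us+\frac{2t(M^2-Q^2)}{su}
+Q^2M^2\left(\frac1{s^2}+\frac1{u^2}\right)\right],\\
p_\mu p_\nu H_{qq}^{\mu\nu}=-\frac{2tU^2}{u^2},\qquad
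k_\mu k_\nu H_{qq}^{\mu\nu}=-\frac{2tS^2}{s^2},\qquad
p_\mu k_\nu H_{qq}^{\mu\nu}=-\frac{2M^2t^2}{su}.
\end{gathered}
\end{equation}
As a check, the Laplace transform of $\rho/a$ has the two-loop constant
$b^2(25/9-\pi^2/6)$. This is the $n_f^2$ constant of the gluon jet function
\cite{BB}.

\paragraph{The $qq'$ and $q\bar q$ channels.}
Let $q'$ be a quark or antiquark of a different flavour. Let $r_1$ be the
scattered quark and $r_2$ the partner of $q'$. When the photon couples to the
$q'$ line, the gluon is spacelike, with $-\ell^2=\tau=-Uy$. When it couples to
the $q$ line, the gluon is timelike, with $\ell^2=\sigma=Sz$. The amplitude is
\begin{equation}
{\cal M}(r_1,r_2)=a_\eps(\tau)\,{\cal M}_S+a_\eps(-\sigma)\,{\cal M}_T ,
\end{equation}
where ${\cal M}_S$ and ${\cal M}_T$ are the corresponding pairs of tree graphs.
We call their squares $H_S$ and $H_T$, and their interference $2H_{ST}$.

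Since $W$ and $W'$ do not vanish, the only singular points are $y=0$ and $z=0$.
Gluon current conservation gives $|{\cal M}_S|\lesssim y^{-1/2}$ and
$|{\cal M}_T|\lesssim z^{-1/2}$, uniformly as $M^2\to0$. The interference is
therefore integrable. The standard collinear limits \cite{CS}, averaged over the
azimuth around the singular point, read
\begin{equation}
\begin{aligned}
yH_S&=h_SP_S(x,\eps)+{\cal O}(y),& h_S&=\frac{2H_{gq'}(xp,k)}{-u},& x&=\frac uU,\\
zH_T&=h_TP_T(v,\eps)+{\cal O}(z),& h_T&=\frac{2H_{qg}(p,k/v)}{S},& v&=\frac Ss,
\end{aligned}
\end{equation}
with $P_S=C_F[(1+(1-x)^2)/x-\eps x]$ and $P_T=T_F[1-2v(1-v)/(1-\eps)]$.

We subtract these limits, omitting the factors $(1-y)^{-\eps}$ and
$(1-z)^{-\eps}$ of the measure in the subtraction terms. The remainder is finite
at each order. Using $M^2y=(1-x)\tau$ and $M^2z=\sigma(1-v)/v$, the subtraction
terms are integrated exactly by (\ref{eq:idS}) and (\ref{eq:idT}). They give
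\begin{equation}\label{eq:sub}
\frac{h_S}b\,g_S(x,\eps)\,[a_\eps(-U)-a_0]
+\frac{v^{2\eps}h_T}b\,g_T(v,\eps)\,[A_\eps(S)-a_0],
\end{equation}
where
\begin{equation}
g_S=\frac{\Gamma(4-2\eps)\,(1-x)^{-\eps}P_S(x,\eps)}
{6\,\Gamma(2-\eps)^2\,\Gamma(1-\eps)\Gamma(1+\eps)},\qquad
g_T=\frac{\Gamma(4-2\eps)\,[v(1-v)]^{-\eps}P_T(v,\eps)}{6\,\Gamma(2-\eps)^2}.
\end{equation}
The counterterms are convolutions of pure poles with (\ref{eq:born}), with the
measures $dx/x$ and $dv/v^{2-2\eps}$. The delta function reduces them to pure
poles times $h_S$ and $v^{2\eps}h_T$. These are the prefactors in (\ref{eq:sub}),
so the counterterms remove precisely the poles of $a_0g_S$ and $a_0g_T$. Equation
(\ref{eq:fin}) then yields
\begin{align}
C_{qq'}={}&\av{\bar a(\tau)^2\Big(H_S-\frac{h_SP_S}{y}\Big)
+|\bar a(-\sigma)|^2\Big(H_T-\frac{h_TP_T}{z}\Big)
+2\,\bar a(\tau)\re\bar a(-\sigma)\,H_{ST}}\nonumber\\
&+\frac{h_S}b\big[\bar a(-U)P_S-a\,g_S(x,ab)\big]
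+\frac{h_T}b\big[A(S)P_T-a\,g_T(v,ab)\big].\label{eq:qqp}
\end{align}
Here $H$, $h$ and $P$ are four-dimensional, and in each subtracted term the
azimuth around its singular point is integrated first.

If the tagged parton is the antiquark of the incoming quark, the recoiling quarks
are identical, and
\begin{equation}\label{eq:qqb}
C_{q\bar q}=C_{qq'}\big|_{e_{q'}=-e_q}
-\re\av{\overline{\textstyle\sum}\,{\cal M}(r_1,r_2)\,{\cal M}(r_2,r_1)^\dagger},
\end{equation}
with $a_\eps\to\bar a$, and with $\overline{\sum}$ the spin and colour average.
The exchange term is bounded by products of $y^{-1/2}$ or $z^{-1/2}$ with
$(1-y)^{-1/2}$ or $(1-z)^{-1/2}$, times logarithms. The points $y=0$ and $z=1$
merge only as $M^2\to0$, and so do $z=0$ and $y=1$. This produces only integrable
powers of $\ln M^2$.

The terms evaluated at $\eps=ab$ can be tested. Since $da/d\ln\mu^2=ba^2$, the
cross section is independent of $\mu$ only if the spacelike $q\to g$ and timelike
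$g\to q$ splitting functions equal $2a\,\partial_\eps(\eps g_{S,T})|_{\eps=ab}$.
The two-loop terms of these expressions are
\begin{equation}
-4a^2b\left[\Big(\ln(1-x)+\frac53\Big)P_S+C_Fx\right],\qquad
-4a^2b\left[\Big(\ln[v(1-v)]+\frac23\Big)P_T+T_F\right],
\end{equation}
which are the known $n_f$ terms \cite{FP}. The second moment of the spacelike
function is
\begin{equation}
C_F\left(\frac83\,a-\frac{104}{27}\,n_fa^2-\frac{284}{81}\,n_f^2a^3+\dots\right),
\end{equation}
in agreement with the three-loop result \cite{Larin}. Higher orders of the
spacelike functions at large $n_f$ were studied in Ref.~\cite{BG}.

\paragraph{The $gg$ channel.}
We label the outgoing momenta $k_1=r_1$ (quark), $k_2=-p$, $k_3=k$ and $k_4=r_2$
(antiquark), and set $\ell=k_2+k_3$ and $n=k_2-k_3$. With
$s_{ij}=\la ij\ra[ji]$ we have $s_{12}=Uy$, $s_{24}=U(1-y)$, $s_{34}=Sz$,
$s_{13}=S(1-z)$, $s_{23}=t$ and $s_{14}=M^2$. Two conserved currents can be built
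from the on-shell gluons:
\begin{equation}
V^\alpha=\varepsilon_2\!\cdot\!\varepsilon_3\,n^\alpha
+2\,\varepsilon_2\!\cdot\!k_3\,\varepsilon_3^\alpha
-2\,\varepsilon_3\!\cdot\!k_2\,\varepsilon_2^\alpha,\qquad
\Phi^\alpha=n^\alpha\left(\varepsilon_2\!\cdot\!\varepsilon_3
-\frac{\varepsilon_2\!\cdot\!k_3\;\varepsilon_3\!\cdot\!k_2}{k_2\cdot k_3}\right).
\end{equation}
The first is the tree-level vertex. We use the following one-loop result
\cite{BC,BDKS}. The quark triangle and the bubble on the off-shell leg together
add to $V$ the term $-\frac12a_0b\,c(\eps)(-t)^{-\eps}\Phi$, where $c(\eps)$ is
regular and $c(0)=1$.

The bubble alone adds $-\Pi V$, with $1+\Pi=a_0/a_\eps(-t)$. The tree vertex and
the triangle therefore sum to $(1+\Pi)V-\frac12a_0b\,c(\eps)(-t)^{-\eps}\Phi$.
The dressed propagator divides this by $1+\Pi$. The whole effect of the quark
loops on this process is thus the finite replacement
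\begin{equation}\label{eq:kappa}
V\to V+\kappa\,\Phi,\qquad \kappa=-\frac b2\,\bar a(-t).
\end{equation}
The current $\Phi$ vanishes unless the two outgoing helicities are equal, that
is, unless the helicity of the incoming gluon is flipped.

For the helicities $1^+2^+3^+4^-$, a gluon current $j$ attached to the quark line
gives
\begin{equation}
B^\mu[j]=-\frac{[1|j\,(k_1+\ell)\gamma^\mu|4\ra}{W}
+\frac{[1|\gamma^\mu(k_4+\ell)\,j|4\ra}{W'} .
\end{equation}
The colour-ordered tree amplitude, normalized so that its three-gluon graphs are
$B^\mu[V]/t$, is the usual maximally helicity violating one \cite{BGi}:
\begin{equation}
T^\mu(2,3)=\frac{2\la4|\gamma^\mu q|4\ra}{\la12\ra\la23\ra\la34\ra}.
\end{equation}
For these helicities $\Phi/t=n/\la23\ra^2$. Writing $B=B[n]$, the full amplitude
is
\begin{equation}
t^{a_2}t^{a_3}\,T(2,3)+t^{a_3}t^{a_2}\,T(3,2)
+\kappa\,[t^{a_2},t^{a_3}]\,\frac{B}{\la23\ra^2}.
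\end{equation}

The new term is regular on the sphere, and its interference with $T$ has only
square-root singularities. The bare cross section is therefore $a_0^2$ times the
sum of the NLO bare expression and a finite remainder. The two gluon transition
functions turn $a_0^2$ into $a^2$. The only poles left are those of the NLO
calculation, so the off-diagonal counterterms reduce to the NLO ones.

Four helicity configurations contribute. They are related by parity and by
$1\leftrightarrow4$, and they give equal contributions after the angular
average. Summing over them and over colours, and averaging over the incoming
gluon, we find
\begin{equation}\label{eq:gg}
C_{gg}\big|_{\Sigma_2}=a^2\left[C^{(2)}_{gg}
+2\Sigma_2T_FC_A\big(\kappa X+\kappa^2Y\big)\right].
\end{equation}
Here $a^2C^{(2)}_{gg}$ is the NLO coefficient, and
\begin{equation}\label{eq:XY}
X^{\mu\nu}=\re\av{{\cal X}^{\mu\nu}},\qquad
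{\cal X}^{\mu\nu}=\frac{[T^\mu(2,3)-T^\mu(3,2)]\,B^{\nu*}}{[32]^2},\qquad
Y^{\mu\nu}=\frac{\re\av{B^\mu B^{\nu*}}}{t^2}.
\end{equation}
The tensor $Y$ first enters at ${\cal O}(\alpha_s^4)$. It is the tensor for the
fusion of two virtual bosons into a quark pair, contracted with
$n^\alpha n^\beta$, and it is known in closed form \cite{BGMS}.

We now evaluate $X^\mu{}_\mu$ and $X_{pp}=p_\mu p_\nu X^{\mu\nu}$, the two
projections that determine the azimuth-integrated cross section. Let
$R=\la13\ra\la24\ra/(\la12\ra\la34\ra)$. The Schouten identity gives
$\la14\ra\la23\ra=(R-1)\la12\ra\la34\ra$. With the Fierz identity for the trace,
and with $n\to2k_2$ by current conservation for the second projection,
\begin{align}
\frac{t^2}4{\cal X}^\mu{}_\mu={}&-\frac{Q^2+W}{W}
\Big[(s_{12}-s_{13})(R-R^{-1})-t\,(R+2+R^{-1})\Big]\nonumber\\
&-\frac{R-R^{-1}}{W'}\Big[(W'+M^2)(s_{24}-s_{34})
+(R-1)\big(s_{12}s_{34}+R^{-1}s_{13}s_{24}\big)\Big],\\
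\frac{t^2}4{\cal X}_{pp}={}&s_{24}\Big(\frac{s_{13}}W-\frac{s_{34}}{W'}\Big)
\Big[s_{12}(R-R^{-1})-t\,(1+R^{-1})\Big].
\end{align}
The real parts follow from
\begin{equation}
\re R=\frac{\omega}{2s_{12}s_{34}},\qquad
\re R^{-1}=\frac{\omega}{2s_{13}s_{24}},\qquad
\omega=s_{12}s_{34}+s_{13}s_{24}-M^2t=SU(2yz+h),
\end{equation}
where $h=\chi-y-z$. In particular, the real part of
$(R-R^{-1})(R-1)(s_{12}s_{34}+R^{-1}s_{13}s_{24})$ is
$(2\omega+M^2t)\re(R-2+R^{-1})$. Exchanging $1\leftrightarrow4$ in the terms with
$1/W'$ leaves
\begin{align}
\frac{t^2}4X^\mu{}_\mu={}&4t\av{1+\frac{Q^2+M^2}{W}}\nonumber\\
&+\left\{\av{(M^2-Q^2)\frac{Uh}{zW}-(M^2-Q^2-t)\frac{h}{2yz}
-\frac{SUh^2}{yzW}}+(s\leftrightarrow u)\right\},\label{eq:Xg0}\\
\frac{t^2}4X_{pp}={}&\av{\frac\omega W\Big(\frac{s_{24}+t/2}{z}-U-t\Big)
+\frac{t\,s_{13}(s_{12}-s_{24})}{W}}.\label{eq:Xp0}
\end{align}

At $y=0$ and $z=0$ the propagator $W$ takes the values $W_y=tu/U$ and
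$W_z=-Q^2-M^2-M^2t/S$. The averages that we need are the standard one- and
two-denominator integrals \cite{BKNS}:
\begin{equation}
\begin{gathered}
J=\av{\frac1W}=\frac1{\sqrt\lambda}\ln\frac{W_+}{W_-},\qquad
\Lambda_y=\av{\frac{W_y-W}{yW}}=\ln\frac{W_y^2}{-Q^2t},\\
\av{\frac{W-W_y}y}=2(\overline W-W_y),\qquad
\av{\frac h{yz}}=2\ln\chi,\qquad
\av{\frac{h^2}{yz}}=2\chi\ln\chi+4(1-\chi).
\end{gathered}
\end{equation}
The same formulae hold with $y\to z$, which defines $\Lambda_z$. The last two
follow because the azimuthal average of $1/z$ at fixed $y$ is $1/|y-\chi|$.
Partial fractions are taken with
\begin{equation}
Uh=W_z-W-\eta z,\qquad Sh=W-W_y-\eta y,\qquad S+t=W-Uy+Sz .
\end{equation}
They give
\begin{equation}
\av{\frac{Uh}{zW}}=\Lambda_z-\eta J,\qquad
\av{\frac{SUh^2}{yzW}}=\eta^2J
+\frac{tu\Lambda_y-SW_z\Lambda_z+2\Delta\ln\chi}{S+t}.
\end{equation}
Substituting in (\ref{eq:Xg0}),
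\begin{align}
\frac{t^2}4X^\mu{}_\mu={}&4t-2\big[2Q^2(Q^2+M^2)+t(Q^2-M^2+t)\big]J
-2(M^2-Q^2-t)\ln\chi\nonumber\\
&-\left\{\frac{Q^2(2S+t)\Lambda_z+tu\Lambda_y+2\Delta\ln\chi}{S+t}
+(s\leftrightarrow u)\right\}.\label{eq:Xg}
\end{align}

For $X_{pp}$ we set $Z=S(z-\frac12)$, $G=\eta+\frac32t$ and $F=S(S+\eta+4t)$.
Eliminating $y$ in favour of $W$, the integrand of (\ref{eq:Xp0}) becomes
\begin{align}
&\frac{S(W_z-W)(G-W)}{zW}
+\frac{(\eta+t)M^2t-S\eta G-\overline WF
+4\overline W(S+\overline W)Z-4\overline WZ^2}{W}\nonumber\\
&\qquad+F+S\eta-2S(W-\overline W)-2(S+2\overline W)Z .
\end{align}
Let $\beta=2S(W_z-\overline W)=S\eta-2M^2t$, which satisfies
$S^2\lambda-\beta^2=4M^2t\Delta$. On a circle of fixed $W$, the variable $Z$ has
mean $-\beta(W-\overline W)/\lambda$ and variance
$M^2t\Delta\,[1-4(W-\overline W)^2/\lambda]/(2\lambda)$. Since $W$ is uniformly
distributed between $W_-$ and $W_+$,
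\begin{align}
\frac{t^2}4X_{pp}={}&SG(\Lambda_z-\eta J)
+M^2t\left[2+\Big(\eta+t-\frac{2\overline W\Delta}\lambda\Big)J\right]\nonumber\\
&+(1-\overline WJ)\left[F-\frac{4\overline W(S+\overline W)\beta}{\lambda}
+\frac{4\overline W^2(\beta^2-2M^2t\Delta)}{\lambda^2}\right].\label{eq:Xp}
\end{align}

These expressions pass three checks. First, the apparent pole of (\ref{eq:Xg}) at
$S+t=0$ cancels. Second, at $M^2=0$ the right-hand sides of (\ref{eq:Xg}) and
(\ref{eq:Xp}) reduce to $4t(1+Q^2J)$ and $-4SUt^2(1-\overline WJ)/\eta^2$. The
same values follow by direct integration, because then $z=1-y$. Third, as
$t\to0$ the $1/t^2$ terms cancel, leaving
\begin{equation}
X^\mu{}_\mu=\frac{16(Q^4+M^4)}{\eta^2\,t}\ln(-t)+{\cal O}(1/t),\qquad
X_{pp}\to\frac{8M^2U^2}{\eta^2\,t}.
\end{equation}
This is what follows from multiplying the tree amplitude by the quark-loop factor
$1+\kappa\,SU/\eta^2$ of the collinear splitting amplitude \cite{BC,BDKS}.

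It remains to add the quark box in (\ref{eq:list}). Its colour structure
$d^{abc}$ does not interfere with $\Phi$, and it is proportional to $\Sigma_1$,
which vanishes for the three lightest flavours. It is the finite light-by-light
amplitude with two off-shell legs \cite{CDP}. Let $H_\Box(M^2)$ be its square,
with a factor $g^3/16\pi^2$ removed from the amplitude. Let ${\cal M}_\Box$ be the
same amplitude followed by $g^*\to q_f\bar q_f$, and let ${\cal M}_f$ be the tree
amplitude for that final state. The cuts through the dressed gluon and through
the box give
\begin{equation}\label{eq:box}
C_{gg}\big|_{\Sigma_1^2}=a^2\left\{H_\Box(M^2)\,\rho(M^2)
+2\re\Big[\bar a(-M^2)\sum_f
\av{\overline{\textstyle\sum}\,{\cal M}_\Box{\cal M}_f^\dagger}\Big]\right\}.
\end{equation}
This completes the list (\ref{eq:list}).

\section{Phenomenology}

Fixed-order terms are obtained by expanding (\ref{eq:abar}), now with
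$L(\tau)=\ln(\tau/\mu^2)-5/3$. In the quark channel, with $L=L(M^2)$,
\begin{equation}
\rho=\frac d{dM^2}\,\theta(M^2)\left[a+a^2bL+a^3b^2\Big(L^2-\frac{\pi^2}3\Big)
+a^4b^3\big(L^3-\pi^2L\big)+\dots\right].
\end{equation}
Multiplied by $H_{qq}(M^2)$, the last two terms shown are the exact $e_q^2n_f^2$
part of the NNLO coefficient and the exact $e_q^2n_f^3$ part of the N$^3$LO one.
In the $gg$ channel, with $L=L(-t)$, the term of order $\alpha_s^{n+2}$ for
$n\ge1$ is
\begin{equation}\label{eq:ggn}
a^{n+2}b^n\,\Sigma_2T_FC_A\left[\frac{n-1}2\,L^{n-2}\,Y-L^{n-1}X\right].
\end{equation}
For $n=1$ this is the whole $\Sigma_2n_f$ term at NNLO, given explicitly by
(\ref{eq:Xg}) and (\ref{eq:Xp}). Likewise, the ${\cal O}(a^3)$ terms of
(\ref{eq:qqp}) and (\ref{eq:qqb}) contain the whole $n_f$ dependence of their
channels at NNLO. None of these expressions involves a cutoff or an estimated
constant, so they can serve as benchmarks for the numerical calculation of
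Ref.~\cite{NNLO}. The higher terms lie beyond that calculation.

The results also bear on the scale sensitivity of the $gg$ term noted in
Ref.~\cite{DFS}. At leading $n_f$, the products $af_g$ and $aD_{h/g}$ are
invariant under the diagonal part of the evolution. With separate factorization
scales $\mu_F$ and $\mu_D$, the prefactor $a^2$ in (\ref{eq:gg}) therefore
becomes $a(\mu_F)\,a(\mu_D)$, and $C_{gg}^{(2)}$ keeps its NLO logarithms. The
renormalization scale drops out. In particular, the quark loops do not turn this
prefactor into the coupling at the virtuality $t$ of the exchanged gluon, as they
do in (\ref{eq:qq}).

The forward selection of H1 favours large $S$ at fixed $t$, $M^2$ and $Q^2$. In
that limit $Y^\mu{}_\mu$ and $Y_{pp}$ grow as $S^2$ and $S^4$. By (\ref{eq:Xg})
and (\ref{eq:Xp}), $X^\mu{}_\mu$ and $X_{pp}$ are at most of order $S^0$ and
$S^2$. The interference term is therefore suppressed by two powers of the energy.
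The tree amplitudes are dominated by helicity-conserving gluon exchange, for
which the gluon and quark currents both become $n^\alpha$ up to a phase. At
leading power the $\Sigma_2$ terms then combine into
\begin{equation}\label{eq:fwd}
2\Sigma_2T_F\,Y\left\{C_A\,a(\mu_F)\,a(\mu_D)
\Big[1+\frac{n_f^2}9\,\bar a(-t)^2\Big]f_g\,D_{h/g}
+C_F\,\bar a(-t)^2\sum_{i=q,\bar q}f_i\,D_{h/i}\right\}.
\end{equation}
For four flavours and $4\pi\bar a=0.2$, the square bracket differs from one by
less than $10^{-3}$. Once the couplings are taken at the factorization scales,
the leading quark-loop corrections leave the forward $gg$ contribution almost
unchanged, to all orders.

This conclusion concerns the leading powers of $n_f$ only. The factor $\kappa$ is
not a running-coupling effect, and it should not be continued by
$b\to-\beta_0$. Terms with fewer powers of $n_f$, among them the high-energy
logarithms proportional to $C_A$, are not determined here and need not be small.

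\end{document}
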